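\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newcounter{alph}
\renewcommand{\thealph}{\Alph{alph}}
\newtheorem{theo}[alph]{Theorem}
\newtheorem{coro}[alph]{Corollary}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\def\C{\mathbb C}
\def\K{\mathbb K}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cC{\mathcal C}
\def\ve{\varepsilon}
\def\vf{\varphi}
\newcommand{\am}{\operatorname{am}}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Bottom of spectra and amenable domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Riemannian coverings of orbifolds which preserve the bottom of the spectrum of a Schr\"odinger operator, with no assumption on the essential spectrum. For normal coverings whose deck group is finitely generated linear, discrete linear, or hyperbolic, we determine the increase of the bottom, up to a constant factor, from the domains in the base over which the covering is amenable. An example shows that this fails for general deck groups.
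\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Brooks discovered that amenability governs the effect of a covering on the bottom of the spectrum \cite{Br1,Br2}. The theory is complete when the bottom of the spectrum of the base lies below the essential spectrum. This article is about the remaining case.

Let $p\colon O_1\to O_0$ be a Riemannian covering of second countable orbifolds without boundary, with $O_0$ connected. Neither completeness nor connectedness of $O_1$ is required. Let $S_0=\Delta+V_0$ be a Schr\"odinger operator on $O_0$, with smooth potential and bounded from below, and let $S_1=\Delta+V_1$ be its lift. For an open set $U\subseteq O_i$, write $\lambda_0(S_i,U)$ for the infimum of the Rayleigh quotients of non-zero functions in $C^\infty_c(U)$, with $\lambda_0(S_i,\emptyset)=\infty$. The bottom of the essential spectrum is $\lambda_{\ess}(S_0,O_0)=\sup_K\lambda_0(S_0,O_0\setminus K)$, where $K$ runs over the compact subsets of $O_0$. The covering is \emph{amenable} if the action of $\pi_1^{\rm orb}(O_0)$ on a regular fiber has an invariant mean.

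Ballmann and Polymerakis \cite[(1.4) and Theorem A]{BP2} prove that
\begin{equation}\label{known}
\lambda_0(S_1,O_1)\ge\lambda_0(S_0,O_0),\quad\text{with equality if $p$ is amenable,}
\end{equation}
and that equality implies amenability provided that
\begin{equation}\label{gap}
\lambda_0(S_0,O_0)<\lambda_{\ess}(S_0,O_0).
\end{equation}
For manifolds, see \cite{BMP1,BMP2,Po1}. The assumption \eqref{gap} cannot simply be dropped, and \cite[Question 1.5]{BP1} asks for a replacement which gives a more general result or even an equivalence. The furthest progress known to us is due to Polymerakis \cite[Theorem 1.1]{Po2}, who treats bases which are themselves normal covering spaces, under a gap assumption on the quotient.

Our first result is an equivalence for all coverings. Set
\[
\lambda_\infty(S_0,p)=\sup\nolimits_K\lambda_0(S_1,O_1\setminus p^{-1}(K)).
\]

\begin{theo}\label{thmA}
We have $\lambda_0(S_1,O_1)=\lambda_0(S_0,O_0)$ if and only if $p$ is amenable or $\lambda_\infty(S_0,p)=\lambda_0(S_0,O_0)$.
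\end{theo}

By \eqref{known}, $\lambda_\infty(S_0,p)\ge\lambda_{\ess}(S_0,O_0)$, so that \eqref{gap} rules out the second alternative. We prove an equivariant version, Theorem \ref{equi}, which also contains the result of \cite{Po2}. The proof refines the localization argument of \cite{BP2,Po2}.

The second alternative still refers to spectra in $O_1$. A more satisfactory criterion would use only spectra in the base and the topology of $p$. Say that $p$ is \emph{amenable over} a domain $D\subseteq O_0$, that is, a non-empty connected open set, if the covering $p^{-1}(D)\to D$ is amenable. Define
\[
\lambda_{\am}(S_0,p)=\inf\{\lambda_0(S_0,D)\mid\text{$p$ is amenable over $D$}\}.
\]
Applying \eqref{known} over $D$, we get
\begin{equation}\label{easy}
\lambda_0(S_0,O_0)\le\lambda_0(S_1,O_1)\le\lambda_{\am}(S_0,p).
\end{equation}
Thus amenable domains can force $p$ to preserve the bottom. Our main result says that, for large classes of groups, nothing else can.

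\begin{theo}\label{thmB}
Let $p$ be a normal covering of connected orbifolds whose deck group $\Gamma$ is isomorphic to
\begin{enumerate}
\item a finitely generated linear group, over any field, or
\item a discrete subgroup of $\GL_d(\C)$, or
\item a word hyperbolic group.
\end{enumerate}
Then there is a constant $C\ge1$, which depends only on $\Gamma$, and in the second case only on $d$, such that
\begin{equation}\label{main}
\lambda_{\am}(S_0,p)-\lambda_0(S_0,O_0)\le C\big(\lambda_0(S_1,O_1)-\lambda_0(S_0,O_0)\big).
\end{equation}
In particular, $\lambda_0(S_1,O_1)=\lambda_0(S_0,O_0)$ if and only if $\lambda_{\am}(S_0,p)=\lambda_0(S_0,O_0)$.
\end{theo}

There is no assumption on the dimension, curvature, or essential spectrum of $O_0$, and $C$ does not depend on the metric or the potential. Together with \eqref{easy}, the estimate determines the increase of the bottom up to the factor $C$. It applies, for instance, to the universal covering of any orbifold quotient of a symmetric space of non-compact type, with an arbitrary metric.

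\begin{coro}\label{corC}
For $p$ as in Theorem \ref{thmB}, $\lambda_0(S_1,O_1)=\lambda_0(S_0,O_0)$ if and only if one of the following holds:
\begin{enumerate}
\item $p$ is amenable;
\item $p$ is amenable over each member of a sequence of domains $D_n$ which leaves every compact set and satisfies $\lambda_0(S_0,D_n)\to\lambda_0(S_0,O_0)$.
\end{enumerate}
\end{coro}

The invariant $\lambda_{\am}$ is modelled on the \emph{analytic systole} $\Lambda(M)$ of a Riemannian surface, the infimum of the first Dirichlet eigenvalues of embedded discs, annuli, and M\"obius bands. Ballmann, Matthiesen, and Mondal \cite{BMM} study the strictness of $\Lambda(M)\ge\lambda_0(\tilde M)$, where $\tilde M$ is the universal covering space, and estimate $\Lambda(M)$ under curvature bounds. We obtain a reverse inequality without such bounds.

\begin{coro}\label{corD}
There is an absolute constant $C$ such that
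\[
\lambda_0(\tilde M)\le\Lambda(M)\le C\lambda_0(\tilde M)
\]
for all connected Riemannian surfaces $M$ without boundary and with non-amenable fundamental group.
\end{coro}

One would like the last assertion of Theorem \ref{thmB} to hold for all coverings. It does not, even in bounded geometry. Denote by $F$ the free group of rank two.

\begin{theo}\label{thmE}
There is a normal covering $p\colon O_1\to O_0$ with deck group $F\wr\Z$, where $O_0$ is an infinite cyclic covering space of a closed hyperbolic surface, such that
\[
\lambda_0(\Delta,O_1)=\lambda_0(\Delta,O_0)=0<\lambda_{\am}(\Delta,p).
\]
\end{theo}

We do not determine the exact class of groups for which \eqref{main} holds. For example, the non-discrete, infinitely generated group $\operatorname{SL}_2(\mathbb Q)$ remains open. Our constants come from compactness arguments and are not explicit.

The idea behind Theorem \ref{thmB} is statistical. A test function on $O_1$ defines a family of probability measures on $\Gamma$. We draw $k$ samples and record them only up to translation. This yields a partition of unity on the base whose energy is controlled by $k$ and the test function. The samples determine the measure approximately on any family of sets of bounded Vapnik--Chervonenkis (VC) dimension. It remains to show that such weak information already confines the monodromy to an amenable subgroup. This is a Margulis type lemma. Lemmas of this type for the norm of $\ell^2(\Gamma)$ follow from uniform Tits alternatives \cite{Bre}; see also \cite{So}. We need one for a much weaker norm.

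\subsection{Structure of the paper}
After the preliminaries in Section \ref{secpre}, we prove Theorem \ref{thmA} in Section \ref{secinf}. In Section \ref{secdom}, we deduce Theorem \ref{thmB} and its corollaries from a property of $\Gamma$, which is verified in Sections \ref{seclin} and \ref{sechyp}. Section \ref{secexa} contains the proof of Theorem \ref{thmE}.

\section{Preliminaries on coverings}\label{secpre}

We refer to \cite{BP2} for analysis on orbifolds. Throughout, $\lambda=\lambda_0(S_0,O_0)$ and
\[
q_i(f)=\int_{O_i}\big(|\nabla f|^2+(V_i-\lambda)f^2\big).
\]
By \eqref{known}, both forms are non-negative on compactly supported Lipschitz functions. Functions on $O_0$ and their lifts are denoted by the same letter. If finitely many locally Lipschitz functions satisfy $\sum\chi_s^2=1$, then we have the IMS localization formula
\begin{equation}\label{ims}
\sum\nolimits_sq_i(\chi_sf)=q_i(f)+\int f^2\sum\nolimits_s|\nabla\chi_s|^2.
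\end{equation}

There is a positive solution $\vf$ of $S_0\vf=\lambda\vf$. If $O_0$ is compact, take the first eigenfunction. Otherwise take a limit of the first Dirichlet eigenfunctions of an exhaustion, normalized at a fixed point, using Harnack's inequality and elliptic estimates in charts. Integration by parts gives
\begin{equation}\label{ground}
q_1(f)=\int_{O_1}\vf^2|\nabla(f/\vf)|^2.
\end{equation}

Let $\tilde O$ be the universal covering space of $O_0$ and $\Gamma_0$ its deck group. Any covering space of $O_0$ has the form $\Gamma_0\backslash(\tilde O\times X)$ for a countable $\Gamma_0$-set $X$, and the covering is amenable if and only if $X$ has an invariant mean. As in Sunada \cite{Su}, we regard functions on the covering space as equivariant maps $\tilde O\to\R^X$.

If $p$ is a normal covering of connected orbifolds with deck group $\Gamma$, then $p$ is amenable over $D$ if and only if the stabilizer in $\Gamma$ of a component of $p^{-1}(D)$ is amenable.

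\section{Stability of $\lambda_0$: the covering at infinity}\label{secinf}

Let $G$ be a properly discontinuous group of isometries of $O_0$ which preserves $V_0$. Following \cite{Po2}, consider the covering
\[
\hat p\colon G\times O_1\to O_0,\qquad\hat p(g,y)=g^{-1}p(y).
\]
Set $\lambda^G_\infty=\sup_K\lambda_0(S_1,O_1\setminus p^{-1}(GK))$, with $K\subseteq O_0$ compact.

\begin{thm}\label{equi}
We have $\lambda_0(S_1,O_1)=\lambda$ if and only if $\hat p$ is amenable or $\lambda_\infty^G=\lambda$.
\end{thm}

Theorem \ref{thmA} is the case of trivial $G$. In \cite{Po2} it is assumed that $\lambda$ lies below the essential spectrum of $G\backslash O_0$, which implies $\lambda<\lambda_\infty^G$.

\begin{proof}
The lift of $S_0$ under $\hat p$ equals $S_1$ on each copy of $O_1$, and $\lambda\le\lambda_0(S_1,O_1)\le\lambda^G_\infty$. Hence either condition is sufficient, by \eqref{known}.

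Suppose now that $\lambda_0(S_1,O_1)=\lambda<\lambda_\infty^G$. There are a compact $K_0$ and $c>0$ such that $q_1(f)\ge c\|f\|^2$ whenever $\supp f$ avoids $p^{-1}(GK_0)$. Choose smooth $G$-invariant functions with $\chi^2+\psi^2=1$ such that $\psi$ vanishes near $GK_0$ and $\supp\chi\subseteq GK$ for some compact $K$. By \eqref{ims}, there is a constant $c'$ with
\[
c\|\psi f\|^2\le q_1(\psi f)\le q_1(f)+c'\int_{p^{-1}(GK)}f^2
\]
for all $f\in C^\infty_c(O_1)$. Take $f_n\in C^\infty_c(O_1)$ with $\|f_n\|=1$ and $q_1(f_n)\to0$. Since $\psi^2=1$ outside $GK$, we get $\liminf\int_{p^{-1}(GK)}f_n^2>0$.

Fix $x_0\in O_0$ and define
\[
h_n(g,y)=\vf(gx_0)\,f_n(y)/\vf(p(y))\quad\text{on $G\times O_1$.}
\]
Let $L\subseteq O_0$ be compact. By Harnack's inequality for the solutions $\vf\circ g$, the quotient $\vf(gx)/\vf(gx_0)$ lies between two positive constants for all $x\in L$ and $g\in G$. Moreover, the sets $gL$ have bounded multiplicity. With \eqref{ground}, we conclude that
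\[
\int_{\hat p^{-1}(L)}|\nabla h_n|^2\to0\quad\text{for all $L$,}\qquad\liminf\int_{\hat p^{-1}(K)}h_n^2>0.
\]

Let $X$ be the $\Gamma_0$-set of $\hat p$, and view $h_n$ as an equivariant map $\tilde O\to\ell^2(X)$. Let $\xi_n$ be its mean over a fixed small ball. We have $\nabla h_n\to0$ in $L^2_{\rm loc}$. The Poincar\'e inequality, applied to each component along chains of overlapping balls, gives $h_n-\xi_n\to0$ in $L^2_{\rm loc}(\tilde O,\ell^2(X))$. Hence $\liminf|\xi_n|>0$ and, by equivariance, $|\gamma\xi_n-\xi_n|\to0$ for all $\gamma\in\Gamma_0$. Any weak$^*$ accumulation point of the probability measures $\xi_n^2/|\xi_n|^2$ is an invariant mean on $X$.
\end{proof}

\section{Stability yields amenable domains}\label{secdom}

\subsection{Groups with a VC-gap}
Let $\cC$ be a family of subsets of a countable group $\Gamma$. Its \emph{VC-dimension} is the supremum of the sizes of the finite sets $Z$ all of whose subsets have the form $A\cap Z$ with $A\in\cC$. A finite union of families of finite VC-dimension has finite VC-dimension. For a finitely supported signed measure $\nu$, set $\|\nu\|_\cC=\sup_{A\in\cC}|\nu(A)|$. For $a=(a_1,\dots,a_k)\in\Gamma^k$, set $\mu_a=\frac1k\sum\delta_{a_i}$.

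We use the uniform law of large numbers \cite[Theorem 8.3.23]{Ve}: there is an absolute constant $c_0$ such that, if $\cC$ has VC-dimension at most $v\ge1$ and $\mu$ is a finitely supported probability measure, then
\begin{equation}\label{vc}
\sum\nolimits_{a\in\Gamma^k}\mu^{\otimes k}(a)\,\|\mu_a-\mu\|_\cC\le c_0\sqrt{v/k}.
\end{equation}

We say that $\Gamma$ has a \emph{VC-gap with constants $(v,\ve)$} if there is a left-invariant family $\cC$ of VC-dimension at most $v$ such that, for each finitely supported probability measure $\mu$ on $\Gamma$, the set
\begin{equation}\label{stab}
\{g\in\Gamma\mid\|g\mu-\mu\|_\cC<\ve\}
\end{equation}
generates an amenable subgroup.

\begin{thm}\label{groups}
The groups in Theorem \ref{thmB} have a VC-gap. For discrete subgroups of $\GL_d(\C)$, the constants depend only on $d$.
\end{thm}

This is proved in Sections \ref{seclin} and \ref{sechyp}. By pulling back families, one sees that any group which maps with amenable kernel to a finite product of such groups has a VC-gap as well.

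\subsection{A partition of unity from samples}

\begin{prop}\label{sample}
Let $p$ be a normal covering of connected orbifolds whose deck group $\Gamma$ has a VC-gap with constants $(v,\ve)$. Set
\[
k=\lceil64c_0^2v/\ve^2\rceil\quad\text{and}\quad C=2(\sqrt k+4/\ve)^2.
\]
Then any non-zero $f\in C^\infty_c(O_1)$ satisfies
\[
\inf\nolimits_D\lambda_0(S_0,D)-\lambda\le Cq_1(f)/\|f\|^2,
\]
where $D$ runs over the domains in $p(\supp f)$ over which $p$ is amenable.
\end{prop}

\begin{proof}
Consider the equivariant map $\mathbf f\colon O_1\to\ell^2(\Gamma)$ with components $\mathbf f_g(z)=f(g^{-1}z)$. Locally, only finitely many of them are non-zero. The norm $f_0=|\mathbf f|$ descends to a compactly supported Lipschitz function on $O_0$ with $\|f_0\|=\|f\|$. Let $U=\{f_0>0\}\subseteq O_0$ and $u=\mathbf f/f_0$ on $p^{-1}(U)$. Since $|u|=1$, we have $|\nabla\mathbf f|^2=|\nabla f_0|^2+f_0^2|\nabla u|^2$, and hence
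\begin{equation}\label{split}
q_1(f)=q_0(f_0)+\int_Uf_0^2|\nabla u|^2.
\end{equation}

For $z\in p^{-1}(U)$, let $\mu^z$ be the probability measure $\mu^z(g)=u_g(z)^2$. For $a\in\Gamma^k$, define
\[
w_a(z)=u_{a_1}(z)\cdots u_{a_k}(z)\quad\text{and}\quad t_a(z)=\|\mu^z-\mu_a\|_\cC.
\]
Then $w=u^{\otimes k}$. Since $\langle u,\nabla u\rangle=0$, we get $|w|=1$ and $|\nabla w|^2=k|\nabla u|^2$. Furthermore,
\[
|t_a(z)-t_a(z')|\le\tfrac12\|\mu^z-\mu^{z'}\|_{\ell^1}\le|u(z)-u(z')|,
\]
so that $|\nabla t_a|\le|\nabla u|$ almost everywhere.

Let $\theta$ be the continuous function which equals $1$ on $[0,\ve/4]$, vanishes on $[\ve/2,\infty)$, and is affine in between. Set $\phi_a=w_a\theta(t_a)$. By \eqref{vc} and the choice of $k$, we have $\sum w_a^2t_a\le\ve/8$. Hence Markov's inequality gives $|\phi|^2\ge1/2$. Since also $|\nabla\phi|\le(\sqrt k+4/\ve)|\nabla u|$, the map $\psi=\phi/|\phi|$ satisfies
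\[
|\nabla\psi|^2\le C|\nabla u|^2.
\]

Left-invariance of $\cC$ implies $\psi_{ga}(gz)=\psi_a(z)$. For each orbit $s$ of the diagonal action of $\Gamma$ on $\Gamma^k$, the function
\[
\chi_s=\Big(\sum\nolimits_{a\in s}\psi_a^2\Big)^{1/2}
\]
therefore descends to a locally Lipschitz function on $U$. If $w_a(z)\ne0$, then all the points $a_i^{-1}z$ lie in $\supp f$. This leaves finitely many choices for the $a_1^{-1}a_i$, so that only finitely many $\chi_s$ are non-zero. We have
\begin{equation}\label{part}
\sum\chi_s^2=1\quad\text{and}\quad\sum|\nabla\chi_s|^2\le C|\nabla u|^2.
\end{equation}

We claim that $p$ is amenable over each component $D$ of $\{\chi_s>0\}$. Fix $a\in s$ and let $W=\{\psi_a\ne0\}$, so that $p^{-1}\{\chi_s>0\}=\Gamma W$. Let $H$ be the amenable subgroup generated by the set \eqref{stab} for $\mu=\mu_a$. If $z\in W\cap gW$, then $\mu_a$ and $g\mu_a$ both have distance less than $\ve/2$ from $\mu^z$, and hence $g\in H$. Thus the open sets $gHW$, for $gH\in\Gamma/H$, are pairwise disjoint. Some component of $p^{-1}(D)$ is therefore contained in $HW$, and its stabilizer lies in $H$. This proves the claim.

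Extend $f_s=\chi_sf_0$ by zero. It is continuous, and its gradient is bounded by \eqref{part}. For $\eta>0$, the Lipschitz function $(f_s-\eta)_+$ has compact support in $\{\chi_s>0\}$. Denote the infimum in the proposition by $\lambda'$. The claim shows, in the limit $\eta\to0$, that $q_0(f_s)\ge(\lambda'-\lambda)\|f_s\|^2$. Summing over $s$ and using \eqref{ims}, \eqref{part}, \eqref{split}, and $q_0(f_0)\ge0$, we arrive at
\[
(\lambda'-\lambda)\|f\|^2\le q_0(f_0)+C\int_Uf_0^2|\nabla u|^2\le Cq_1(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB} and Corollary \ref{corC}]
By Theorem \ref{groups}, Proposition \ref{sample} applies. Taking the infimum over $f$ gives \eqref{main}, and the last assertion of the theorem follows with \eqref{easy}.

Both conditions in the corollary are sufficient, by \eqref{easy}. Suppose conversely that $\lambda_0(S_1,O_1)=\lambda$ and that $p$ is not amenable. By Theorem \ref{thmA}, there are unit test functions $f_n$ with $q_1(f_n)\to0$ such that $p(\supp f_n)$ leaves every compact set. Proposition \ref{sample} provides the $D_n$.
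\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
Let $p$ be the universal covering. By uniformization, $\pi_1(M)$ is a discrete group of isometries of the hyperbolic plane, hence discrete in $\GL_3(\C)$. Since $\lambda\ge0$, Theorem \ref{thmB} gives $\lambda_{\am}(\Delta,p)\le C\lambda_0(\tilde M)$. It remains to see that $\Lambda(M)=\lambda_{\am}(\Delta,p)$, where $\ge$ is clear.

A domain over which $p$ is amenable is exhausted by compact connected subsurfaces $N$. Add to $N$ the discs bounded by its null-homotopic boundary circles. The result is a $\pi_1$-injective subsurface with amenable fundamental group. It differs from $M$ and so has non-empty boundary. Hence it is a disc, an annulus, or a M\"obius band, and domain monotonicity finishes the proof.
\end{proof}

\subsection{Failure of the gap}
We will use the uniform Tits alternative. For linear groups it is due to Breuillard \cite[Theorem 1.1]{Bre}, and for subgroups of hyperbolic groups to Arzhantseva and Lysenok \cite{AL}, following Koubi \cite{Ko}.

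\begin{thm}\label{tits}
Let $\Gamma$ be a subgroup of $\GL_d$ over a field, or a hyperbolic group. There is an $N$, depending only on $d$ or on $\Gamma$, respectively, with the following property. If a finite symmetric set $B\subseteq\Gamma$ containing $1$ generates a non-amenable subgroup, then $B^N$ contains a basis of a free group of rank two.
\end{thm}

Let $\cC$ be a left-invariant family in such a group, and suppose that the set \eqref{stab} generates a non-amenable group for some $\mu$. This set is symmetric, and already a finite subset of it generates a non-amenable group. By Theorem \ref{tits} and the triangle inequality, there is then an injective homomorphism $\rho\colon F\to\Gamma$ with
\begin{equation}\label{fail}
\|\rho(g)\mu-\mu\|_\cC\le N|g|\,\ve\quad\text{for all $g\in F$,}
\end{equation}
where $|g|$ is the word length. We may conjugate $\rho$ by $h$ if we replace $\mu$ by $h\mu$.

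From now on, limits are taken along a fixed non-principal ultrafilter on $\N$, and ``most $n$'' refers to this ultrafilter.

\section{Linear groups}\label{seclin}

Let $\K$ be either $\C$ or an algebraically closed field with a non-trivial non-archimedean absolute value. In both cases, $|\K^\times|$ is dense in $(0,\infty)$. For a matrix $A$, let $\|A\|$ be the largest absolute value of an entry and $r(A)$ the largest absolute value of an eigenvalue.

Let $\cC_m(\K)$ be the family of Boolean combinations of at most $m$ sets
\[
\{x\in\GL_d(\K)\mid|P(x)|\le|Q(x)|\},
\]
where $P$ and $Q$ are polynomials of degree at most $m$ in the entries. This family is left-invariant. It has finite VC-dimension, since this holds for every definable family in the real field or in an algebraically closed valued field \cite[Appendix A]{Si}.

Call a sequence of homomorphisms $\rho_n\colon F\to\GL_d(\K)$ \emph{flat} if there are finitely supported probability measures $\mu_n$ on $\GL_d(\K)$ such that
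\[
\lim\|\rho_n(g)\mu_n-\mu_n\|_{\cC_m(\K)}=0\quad\text{for all $g\in F$ and $m\in\N$.}
\]
Flatness is preserved under conjugation of the $\rho_n$ and under restriction to subgroups of rank two.

\subsection{Limit fields}
Let $L=(L_n)$ be a sequence with $L_n\ge1$. For a sequence $z=(z_n)$ in $\K$, set $|z|=\lim|z_n|^{1/L_n}$. The sequences with $|z|<\infty$, modulo those with $|z|=0$, form a field $\K_L$ with absolute value $|\cdot|$. The roots of a monic polynomial are bounded by one plus the largest absolute value of a coefficient. Hence $\K_L$ is algebraically closed, and $r(A)=\lim r(A_n)^{1/L_n}$ for any matrix $A=(A_n)$ over $\K_L$.

Let $\Sigma$ consist of the two generators of $F$ and their inverses. We say that $\rho_n$ is \emph{normalized} if $M_n=\max_{s\in\Sigma}\|\rho_n(s)\|$ is at most twice its infimum over all conjugates of $\rho_n$. This infimum is at least $d^{-1/2}$, so that a normalized conjugate exists. The next lemma is a form of Bochi's inequality \cite{Bo}.

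\begin{lem}\label{bochi}
If the $\rho_n$ are normalized, then there is a word $w$ of some length $j\ge1$ in $\Sigma$ with $\lim r(\rho_n(w))/M_n^j>0$.
\end{lem}

\begin{proof}
Choose $c_n\in\K$ with $|c_n|=M_n$, and consider the matrices $A_s=(\rho_n(s)/c_n)$ over $\K_L$ for $L_n=1$. If there is no such word, then they generate a semigroup of nilpotent matrices. By Levitzki's theorem, they are strictly upper triangular in a common basis. Rescaling this basis, we find $h=(h_n)$ with $\|hA_sh^{-1}\|<1/2$ for all $s$. Then $\|h_n\rho_n(s)h_n^{-1}\|<M_n/2$ for all $s$ and most $n$, a contradiction.
\end{proof}

The following argument adapts Furstenberg's lemma on invariant measures on projective space \cite{Fu}.

\begin{lem}\label{furst}
Let $(\rho_n)$ be flat, and assume that $\lim\|\rho_n(g)\|^{1/L_n}<\infty$ for all $g\in F$. Then $F$ has a subgroup $F'$ of rank two such that $\lim r(\rho_n(g))^{1/L_n}=1$ for all $g\in F'$.
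\end{lem}

\begin{proof}
The $\rho_n$ define a representation $\rho\colon F\to\GL_d(\K_L)$. Let $\Omega$ be the ultrapower of the set $\GL_d(\K)$, on which $F$ acts through the $\rho_n$. The ultraproducts $[A_n]$ of sets $A_n\in\cC_m(\K)$, with $m$ independent of $n$, form an algebra of subsets of $\Omega$. Set $\mu([A_n])=\lim\mu_n(A_n)$. A decreasing sequence of non-empty ultraproducts has non-empty intersection. Hence $\mu$ extends uniquely to a probability measure on the generated $\sigma$-algebra (Loeb's construction). By flatness, $\mu$ is $F$-invariant.

For $x\in\GL_d(\K)$, let $x^{(j)}$ be the wedge product of the first $j$ columns, divided by its first coordinate of maximal absolute value. For $x\in\Omega$, we obtain non-zero vectors $x^{(j)}\in\Lambda^j\K_L^d$. They satisfy the Pl\"ucker and incidence relations, and so define a full flag $(E_j(x))$ in $\K_L^d$ which depends equivariantly on $x$.

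For any polynomial $P=(P_n)$ over $\K_L$, the function $|P(x^{(1)},\dots,x^{(d)})|$ is measurable on $\Omega$. Indeed, for $c_n\in\K$, the set $\{|P_n(x^{(1)},\dots,x^{(d)})|\le|c_n|\}$ belongs to $\cC_m(\K)$, where $m$ depends only on $d$ and $\deg P$. The set $\{|P|<t\}$ is a countable union of ultraproducts of such sets.

Among the subgroups of finite index in $F$, choose one, $F_1$, for which $\rho$ has a composition series of maximal length. Let $W=V/V'$ be a factor of this series. No subgroup of finite index in $F_1$ preserves a non-zero proper subspace of $W$. Let $\ell(x)$ be the image of $E_j(x)\cap V$ in $W$, for the least $j$ for which this image is non-zero. Then $\ell(x)$ is a line, and $\ell$ is $F_1$-equivariant.

By Gaussian elimination, $\Omega$ splits into finitely many pieces, defined by polynomial equations and inequations in the $x^{(j)}$, on each of which $\ell$ is spanned by a vector that is polynomial in the $x^{(j)}$. Hence the sets $\{\ell\subseteq W'\}$, for subspaces $W'$, and the functions $|\alpha(\ell)/\beta(\ell)|$, for linear forms $\alpha$ and $\beta$, are measurable.

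We claim that $\mu\{\ell\subseteq W'\}=0$ for all proper subspaces $W'$ of $W$. Otherwise consider the proper subspaces of positive mass and least dimension. Their pairwise intersections have mass zero. Therefore the maximal mass among them is attained, and only by finitely many. These are permuted by $F_1$, which contradicts the choice of $F_1$.

Now let $g\in F_1$, and let $\alpha,\beta\in W^*$ be eigenvectors of the transpose of $\rho(g)$, with eigenvalues $s$ and $t$. By the claim, $h=|\alpha(\ell)/\beta(\ell)|$ is finite and positive almost everywhere. Since $h\circ g=|s/t|\,h$ and $\mu$ is an invariant probability measure, we get $|s|=|t|$. If $g\in[F_1,F_1]$, then its determinant on each $W$ is one, and hence $r(\rho(g))=1$. Any subgroup of rank two of $[F_1,F_1]$ serves as $F'$.
\end{proof}

\begin{prop}\label{radius}
If $(\rho_n)$ is flat, then $F$ has a subgroup $F'$ of rank two such that $\lim r(\rho_n(g))\le1$ for all $g\in F'$.
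\end{prop}

\begin{proof}
We construct subgroups $F=F_0\supseteq F_1\supseteq\cdots$ of rank two. Given $F_i$, conjugate the $\rho_n$ so that their restrictions to $F_i$ are normalized, and set $L_n=\max\{1,\log M_n\}$. Lemma \ref{furst} gives $F_{i+1}\subseteq F_i$ with
\[
\lim\,\log r(\rho_n(g))/L_n=0\quad\text{for all $g\in F_{i+1}$.}
\]
If $\lim L_n<\infty$, we stop and take $F'=F_{i+1}$. Otherwise Lemma \ref{bochi} yields $w_i\in F_i$ and eigenvalues $z_{i,n}$ of $\rho_n(w_i)$ with $0<\lim\log|z_{i,n}|/L_n<\infty$.

Suppose that the process never stops. Then, for all $i$,
\[
\lim|z_{i,n}|=\infty\quad\text{and}\quad\lim\frac{\log|z_{i+1,n}|}{\log|z_{i,n}|}=0.
\]
The elements $z_i=(z_{i,n})$ of the ultrapower of $\K$ are then algebraically independent over $\K$, because the lexicographically leading monomial of a non-zero polynomial dominates the others. But conjugation does not change eigenvalues. So all $z_i$ are algebraic over the field generated by the $2d^2$ entries of the original images of the two generators of $F$. This is a contradiction.
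\end{proof}

\subsection{Discrete groups}

\begin{proof}[Proof of Theorem \ref{groups} for discrete groups]
We show that, for some $n=n(d)$, the restriction of $\cC_n(\C)$ and $\ve=1/n$ define a VC-gap in all discrete subgroups of $\GL_d(\C)$. If not, \eqref{fail} gives a flat sequence of injective homomorphisms $\rho_n$ with discrete images. Restrict them to the subgroup $F'$ of Proposition \ref{radius} and normalize. By Lemma \ref{bochi}, $\lim M_n<\infty$. Hence the $\rho_n$ converge to some $\rho\colon F'\to\GL_d(\C)$, and $r(\rho(g))\le1$ for all $g$.

Write $\rho$ in block triangular form with irreducible diagonal blocks, and let $\sigma$ be its block diagonal part. By Burnside's theorem, each block spans a full matrix algebra. Since the traces are bounded and the trace form is non-degenerate, $\sigma(F')$ is relatively compact.

By the Zassenhaus lemma \cite[Theorem 8.16]{Ra}, the identity of $\GL_d(\C)$ has an open neighborhood $\mathcal U$ such that any discrete group generated by elements of $\mathcal U$ is nilpotent. Suitable positive powers $g$ and $h$ of the two generators of $F'$ satisfy $\sigma(g),\sigma(h)\in\mathcal U$. After conjugation with a fixed block scalar matrix, $\rho(g)$ and $\rho(h)$ lie in $\mathcal U$. Then so do $\rho_n(g)$ and $\rho_n(h)$ for most $n$. But they generate a discrete free group of rank two, a contradiction.
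\end{proof}

\subsection{Finitely generated groups}
The following lemma is a variant of an argument of Alperin and Shalen \cite{AS}.

\begin{lem}\label{places}
Let $R$ be a finitely generated integral domain with fraction field $\Bbbk$. There are finitely many absolute values $|\cdot|_i$ on $\Bbbk$, each given by a discrete valuation or by an embedding in $\C$, such that the following set $T$ is finite. It consists of the $z\in R$ with $|z|_i\le1$ for the discrete and $|z|_i\le2^d$ for the archimedean absolute values.
\end{lem}

\begin{proof}
Let $R_0$ be the prime ring, $t_1,\dots,t_e$ a transcendence basis of $\Bbbk$, and $A=R_0[t_1,\dots,t_e]$, with fraction field $\Bbbk_0$. The elements of $R$ are integral over $A[1/b]$ for some non-zero $b\in A$. Take all extensions to $\Bbbk$ of the valuations of $\Bbbk_0$ given by the irreducible factors of $b$ and, if $e>0$, by the total degree. In characteristic zero, take also all extensions to $\Bbbk$ of one embedding $\Bbbk_0\to\C$.

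The coefficients of the minimal polynomial of $z\in T$ over $\Bbbk_0$ lie in $A[1/b]$ and are integral for the chosen valuations. Hence they lie in $R_0$. In characteristic zero, they are also bounded. Since the degree is at most $[\Bbbk:\Bbbk_0]$, only finitely many polynomials occur.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups} for finitely generated linear groups]
We have $\Gamma\subseteq\GL_d(R)$ for some $R$ as in Lemma \ref{places}. Extend each $(\Bbbk,|\cdot|_i)$ to a field $\K_i$ of the kind considered above. Let $\cC^n$ be the union of the restrictions of the $\cC_n(\K_i)$ to $\Gamma$. If no pair $(\cC^n,1/n)$ defines a VC-gap, then \eqref{fail} gives injective homomorphisms $\rho_n\colon F\to\Gamma$ which are flat over each $\K_i$.

Apply Proposition \ref{radius} successively to all $\K_i$. We obtain a subgroup $F'$ of rank two with $\lim r(\rho_n(g))\le1$ for all $g\in F'$ and all $|\cdot|_i$. For each $g\in F'$, the coefficients of the characteristic polynomial of $\rho_n(g)$ therefore lie in $T$ for most $n$. Here we use the discreteness of the valuations and $\binom dj<2^d$.

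Thus the faithful representation $(\rho_n)$ of $F'$ over the ultrapower of $\Bbbk$ has only finitely many characteristic polynomials, and so only finitely many eigenvalues. Over an algebraic closure, each irreducible diagonal block has finitely many traces, hence finite image by Burnside's theorem. It follows that $F'$ has a nilpotent subgroup of finite index, which is absurd.
\end{proof}

\section{Hyperbolic groups}\label{sechyp}

Let $\Gamma$ be word hyperbolic. Fix a Cayley graph and $\delta\ge0$ such that geodesic triangles are $\delta$-thin in the tripod sense and the Gromov product satisfies $(x|y)_o\ge\min\{(x|z)_o,(z|y)_o\}-\delta$. Let $\cC$ be the left-invariant family of the sets
\[
H(y,y')=\{x\in\Gamma\mid\dist(x,y)\le\dist(x,y')\}.
\]

\begin{lem}\label{hypvc}
The family $\cC$ has finite VC-dimension.
\end{lem}

\begin{proof}
Let $Z\subseteq\Gamma$ have $n$ elements, and fix a geodesic between any two of them. Given $y\in\Gamma$, choose $x_-,x_+\in Z$ minimizing $(x_-|x_+)_y$. Let $\sigma$ be the fixed unit speed geodesic from $x_-$ to $x_+$. Set $\tau(x)=(x|x_+)_{x_-}$ and $h(x)=(x_-|x_+)_x$. For $x\in Z$, minimality gives $(x|x_\pm)_y\ge h(y)$. These two inequalities amount to
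\[
\dist(x,y)\ge h(x)+h(y)+|\tau(x)-\tau(y)|.
\]
By thinness, $\dist(x,\sigma(t))\le h(x)+|\tau(x)-t|+\delta$ for all $x\in\Gamma$ and all $t$.

Let $Z_-=\{x\in Z\mid\tau(x)\le\tau(y)\}$ and $Z_+=Z\setminus Z_-$. Set $z_-=\sigma(\max_{Z_-}\tau)$ and, if $Z_+\ne\emptyset$, $z_+=\sigma(\min_{Z_+}\tau)$. For $x\in Z_\pm$, the above estimates give $(x|y)_{z_\pm}\le\delta$. Hence any geodesic from $y$ to $x$ meets the set $B_\pm$ of vertices within distance $2\delta+1$ of $z_\pm$, and
\[
\dist(y,x)=\min\nolimits_{b\in B_\pm}\big(\dist(y,b)+\dist(b,x)\big).
\]

Up to an additive constant, there are at most $c$ possibilities for the restriction of $\dist(y,\cdot)$ to $B_\pm$, where $c$ depends only on the Cayley graph. There are at most $n^3$ possibilities for $(Z_\pm,z_\pm)$. Thus at most $c^2n^3$ sets of data describe the functions $\dist(y,\cdot)$ on $Z$, up to an additive constant on each of two parts.

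Given the data of $y$ and $y'$, the difference $\dist(y,\cdot)-\dist(y',\cdot)$ is known up to a constant on each of four parts of $Z$. Hence there are at most $c^4n^6(n+1)^4$ sets $H(y,y')\cap Z$. For large $n$, this is less than $2^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups} for hyperbolic groups]
Suppose that no pair $(\cC,1/n)$ defines a VC-gap, and let $\rho_n$ and $\mu_n$ be as in \eqref{fail}. Conjugate $\rho_n$ so that the maximal word length $L_n$ of the images of the generators is minimal. Then $F$ acts on the ultralimit $(Y,o)$ of the Cayley graph, rescaled by $1/L_n$ and based at $1$.

If $\lim L_n<\infty$, then most $\rho_n$ coincide, and $Y$ is a rescaled Cayley graph. Otherwise, by the theorem of Bestvina and Paulin \cite{Be,Pa}, $Y$ is a real tree, $F$ has no global fixed point, and no subgroup of rank two fixes an arc. In this case $F$ preserves neither an end nor a line. For otherwise any finitely generated subgroup of the commutator subgroup of a subgroup of index at most two would fix a ray.

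In both cases, $F$ contains hyperbolic elements $a$ and $b$ with four distinct fixed points at infinity. After passing to high powers, we have
\[
(xo|yo)_o<\tfrac12\min\{\dist(o,xo),\dist(o,yo)\}-\delta-1
\]
for distinct $x,y\in\{a^{\pm1},b^{\pm1}\}$. Since $L_n\ge1$, we get, for most $n$,
\[
(\rho_n(x)|\rho_n(y))_1<\tfrac12\min\{|\rho_n(x)|,|\rho_n(y)|\}-\delta.
\]
Every $z\in P_x=H(\rho_n(x),1)$ satisfies $(z|\rho_n(x))_1\ge|\rho_n(x)|/2$. Hence the four sets $P_x$ are pairwise disjoint. On the other hand, $P_x\cup\rho_n(x)P_{x^{-1}}=\Gamma$, and so \eqref{fail} gives
\[
\mu_n(P_x)+\mu_n(P_{x^{-1}})\ge1-N|x|/n.
\]
Adding these inequalities for $x=a$ and $x=b$, we reach a contradiction for large $n$.
\end{proof}

\section{Stability without amenable domains}\label{secexa}

The example rests on pairs of elements which generate non-amenable groups but have arbitrarily good F\o lner sets. Osin \cite{Os} discovered this phenomenon for generating sets of a fixed group.

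Let $\Gamma=F\wr\Z$. Denote by $t$ the generator of $\Z$ and by $a_j=t^ja_0t^{-j}$ and $b_j=t^jb_0t^{-j}$ the generators of the $j$-th copy of $F$. For $n\ge1$, set $c_n=a_0b_n$. The group $\langle t,c_n\rangle$ is non-amenable, since its elements $a_0b_n$ and $a_{-n}b_0$ project to a basis of the zeroth copy of $F$.

The elements $t^jc_nt^{-j}$ with $0\le j<n$ have disjoint supports and form a basis of a group $\Z^n$. Let $A$ be a cube of side $n$ in this group and $E_n=\bigcup_{0\le j<n}t^{-j}A$. Then
\begin{equation}\label{fol}
|tE_n\setminus E_n|=|c_nE_n\setminus E_n|=|E_n|/n.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmE}]
Take a closed hyperbolic surface of genus three and disjoint simple closed geodesics $\gamma_0,\gamma_1,\gamma_2$ with connected complement. Let $P$ be the surface cut along $\gamma_0$. Let $O_0$ be the infinite cyclic covering space obtained by gluing copies $P_j$, $j\in\Z$, in a row. Set
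\[
(s_{j,1},s_{j,2})=\begin{cases}(a_0,b_0)&\text{if $j\le0$,}\\(t,c_n)&\text{if $n^2\le j<(n+1)^2$ with $n\ge1$.}\end{cases}
\]
Cut $O_0$ along all copies of $\gamma_1$ and $\gamma_2$, and take one sheet for each $g\in\Gamma$. Within $P_j$, glue the left side of $\gamma_i$ in sheet $g$ to its right side in sheet $s_{j,i}g$. This defines a connected normal covering $p\colon O_1\to O_0$ with deck group $\Gamma$. Its monodromy group over $P_j$ is $\langle s_{j,1},s_{j,2}\rangle$, which is non-amenable for every $j$.

The surface $O_1$ is tiled by isometric six-holed spheres, indexed by the pairs $(j,g)$. Let $U_n$ be the union of the tiles with $n^2\le j<(n+1)^2$ and $g\in E_n$. By \eqref{fol}, the number of tiles adjacent to $U_n$ is $O(1/n)$ times the number of tiles in $U_n$. For a fixed small $\eta>0$, the function $(1-\dist(\cdot,U_n)/\eta)_+$ thus has Rayleigh quotient $O(1/n)$. Hence $\lambda_0(\Delta,O_1)=\lambda_0(\Delta,O_0)=0$.

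To estimate $\lambda_{\am}$, choose a finite connected graph $R$ in the interior of $P$ which carries $\pi_1(P)$. Choose also a smooth family of diffeomorphisms $\psi_\tau$ of $P$, parametrized by a small closed Euclidean ball $T$ about $0$, such that $\psi_0$ is the identity and $\tau\mapsto\psi_\tau(x)$ is a submersion for each $x\in R$. Flows of finitely many vector fields provide such a family. If $T$ is small enough, these submersions push Lebesgue measure forward to measures which are bounded by a fixed multiple of area.

Suppose that $f\in C^\infty(P)$ has a zero on each graph $\psi_\tau(R)$. Let $\bar f$ be its mean and $h=f-\bar f$. The Sobolev inequality on $R$ gives
\[
\bar f^2\le\max_R(h\circ\psi_\tau)^2\le c_1\int_R(h^2+|\nabla h|^2)\circ\psi_\tau.
\]
Integrating over $T$ and using the Poincar\'e inequality on $P$, we obtain $\bar f^2\le c_2\int_P|\nabla f|^2$, and hence
\begin{equation}\label{poin}
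\int_Pf^2\le c_3\int_P|\nabla f|^2.
\end{equation}
The constants do not depend on $f$.

If $p$ is amenable over $D$, then $D$ contains none of the graphs $\psi_\tau(R)$ in any $P_j$. Therefore each $f\in C^\infty_c(D)$ satisfies \eqref{poin} on every $P_j$. Summing over $j$, we conclude that $\lambda_{\am}(\Delta,p)\ge1/c_3>0$.
\end{proof}

\end{document}
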